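\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\comp}{\operatorname{comp}}

\title{Further Progress on the Conjectures of Hippchen and Smith}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $k$-connected graph on $n$ vertices.
Hippchen conjectured that any two longest paths of $G$ have $k$ vertices in common, and Smith conjectured the same for longest cycles.
For all sufficiently large $k$, we prove both conjectures when $n\le k^2/100$; they were known when $n\le 9k-O(1)$.
We also show that there are at least $k-4$ common vertices whenever $k\ge(\log_2 n)^5$, and at least $\lfloor k/9\rfloor$ for every $n$.
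The best previous general bound was $\lfloor k/600\rfloor$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Any two longest paths of a connected graph meet.
Gallai asked in 1966 whether all of them meet in a single vertex.
The answer is no, and the survey~\cite{SZZ} describes the many problems that grew out of his question.
Two of these problems predict how the intersection of two longest paths, or of two longest cycles, grows with the connectivity.

\begin{conjecture}[Hippchen~\cite{Hippchen}]\label{conj:H}
Any two longest paths of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

\begin{conjecture}[Smith, see~\cite{Grotschel}]\label{conj:S}
For $k\ge2$, any two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

The graph $K_{k,2k+2}$ shows that neither bound can be raised.
Guti\'errez and Valqui~\cite{GV} observed that Conjecture~\ref{conj:S} implies Conjecture~\ref{conj:H}.
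Indeed, adding a vertex adjacent to all others raises the connectivity by one and turns longest paths into longest cycles.

Conjecture~\ref{conj:H} was proved for $k\le3$ by Hippchen~\cite{Hippchen}, for $k=4$ by Guti\'errez~\cite{G20}, and for $k=5$ by Cho, Choi, and Park~\cite{CCP}.
Conjecture~\ref{conj:S} holds for $k\le8$~\cite{Grotschel,ST}, which gives Conjecture~\ref{conj:H} for $k\le7$.
For larger $k$, progress has come in two directions.
The first is to verify the conjectures when the number $n$ of vertices is small compared with $k$.
For paths, the range $n\le3k+2$ of~\cite{G20} was extended to $n\le5k-2$ in~\cite{CCP} and to $n\le 7k-9$ in~\cite{GV}.
The second is to find bounds valid for every $n$.
Here the bound $\Omega(k^{3/5})$ of Chen, Faudree, and Gould~\cite{CFG} was improved in~\cite{GLSTY,MZ,Chen}.
The current records are due to Guti\'errez and to Ma, Ning, and Zhao.

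\begin{theorem}[\cite{G26,MNZ}]\label{thm:known}
Any two longest paths of a $k$-connected graph on $n$ vertices have at least $\min\{k,10k-n-22\}$ common vertices, and also at least $\lfloor k/600\rfloor$.
For longest cycles and $k\ge2$, the corresponding bounds are $\min\{k,10k-n-30\}$ and $k/600$.
\end{theorem}

Our main result extends the range of the conjectures from linear to quadratic, and it comes within an additive constant of them in a far larger range.
Its hypotheses involve only the circumference, which is the length of a longest cycle.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large, and let $C$ and $D$ be longest cycles of a $k$-connected graph with circumference $c$.
\begin{enumerate}[\rm(a)]
\item If $c\le k^2/100$, then $|V(C)\cap V(D)|\ge k$.
\item If $c\le 2^{k^{1/5}}$, then $|V(C)\cap V(D)|\ge k-4$.
\end{enumerate}
\end{theorem}

Together with a short argument for large circumference, this also improves the general bound.

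\begin{theorem}\label{thm:general}
For sufficiently large $k$, any two longest cycles of a $k$-connected graph have at least $k/9$ common vertices.
\end{theorem}

Adding a vertex adjacent to all others gives a $(k+1)$-connected graph with circumference at most $n+1$, so we obtain the following for paths.

\begin{corollary}\label{cor:paths}
Let $k$ be sufficiently large, and let $G$ be a $k$-connected graph on $n$ vertices.
If $n\le k^2/100$, then Conjecture~\ref{conj:H} holds for $G$.
Any two longest paths of $G$ have at least $k-4$ common vertices if $k\ge(\log_2n)^5$, and at least $\lfloor k/9\rfloor$ in all cases.
\end{corollary}

The main tool is a process that moves an end of a linear forest while keeping track of the number of vertices lost.
It is modelled on P\'osa's rotations~\cite{Posa} and Woodall's hopping lemma~\cite{Woodall}.
We use it to show that allowing one more path in a linear forest gains only about $c/k$ vertices on average.
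This forces $|V(C)\cap V(D)|\ge k-o(k)$, and the resulting structure is rigid enough to recover the missing vertices.

Section~\ref{sec:pre} contains the notation and the basic lemmas.
Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Sections~\ref{sec:main} and~\ref{sec:general}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, and simple unless stated otherwise.
We write $|H|$ for the number of vertices of a graph $H$, and $\ell(P)$ for the number of edges of a path or cycle $P$.
A \emph{linear forest} $F$ is a union of disjoint paths.
Its \emph{ends} are its vertices of degree at most one, and $\comp(F)$ is its number of components.
If $a$ and $b$ lie in the same component, then $F_{[a,b]}$ is the subpath between them and $d(a,b)$ is its length.
The \emph{weight} of $F$ is $\omega(F)=|F|+\comp(F)$, and the weight of a cycle is its length.

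We use Menger's Theorem and the following standard facts~\cite{BM}.
Let $G$ be $k$-connected with $k\ge2$.
Then any two longest cycles have at least two common vertices, and the circumference is at least $\min\{2k,|G|\}$.
If $x\notin Y$ and $|Y|\ge k$, then there are $k$ paths from $x$ to $Y$ that share only $x$ and meet $Y$ only in their last vertices (the Fan Lemma).

The first lemma is a local form of a theorem of Bondy and Locke~\cite{BL}.
Ma, Ning, and Zhao~\cite[Section 4]{MNZ} found one cycle of length at least $\ell(P)/6$ under the same hypothesis.
The extremal choice and the rerouting idea below are theirs.

\begin{lemma}\label{lem:three}
Let $P$ be an $(a,b)$-path in a multigraph that has three internally disjoint $(a,b)$-paths.
Then there are three cycles through $a$ and $b$ whose lengths add up to at least $\ell(P)$.
If $b$ has degree three, then they use the three different pairs of edges at $b$.
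\end{lemma}

\begin{proof}
Choose three internally disjoint $(a,b)$-paths, called \emph{rails}, with as few edges outside $P$ as possible, and orient them from $a$ to $b$.
A \emph{rung} is a subpath of $P$ of positive length with both ends on rails and with no edge or internal vertex on a rail.
No rung has both ends on the same rail, since rerouting that rail along the rung would save an edge outside $P$.
Number the rungs along $P$, and keep the odd ones or the even ones, whichever have more edges.
The kept rungs are disjoint.

For kept rungs $L$ and $L'$, write $L\to L'$ if an end of $L$ precedes an end of $L'$ on some rail.
Suppose that this relation has a directed cycle.
The steps of a shortest one use distinct rails.
For each step, delete the part of the rail between the two ends, and then add the rungs of the cycle.
This gives three new internally disjoint $(a,b)$-paths.
The deleted parts and the rungs form a cycle, so an edge outside $P$ was deleted, a contradiction.
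Hence the kept rungs can be ordered consistently with all three rails.

Start two walkers from $a$ on two of the rails, and consider the kept rungs in this order.
Whenever exactly one of the two rails of a rung is occupied, the walker on that rail advances to the rung and crosses it.
Finally both walkers proceed to $b$, having traced a cycle.
Each rung acts on the unoccupied rail as a transposition.
So among the three possible runs, each rail is at all times unoccupied in exactly one.
Thus every rail edge and every kept rung lies in exactly two of the three cycles, and both assertions follow.
\end{proof}

We now define the hopping process.
Let $F$ be a linear forest in $G$ and let $x$ be an end of $F$.
An \emph{arc} is a subpath of $F$ of positive length.
Put $T_t=\emptyset$ for $t<0$, and define the following for $t=0,1,2,\dots$ in turn.
\begin{itemize}
\item An arc $F_{[a,b]}$ is \emph{absorbed by time $t$} if $a,b\in T_{t-d(a,b)}$. Let $A_t$ be the set of edges of such arcs.
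\item Let $I_t$ be the set of vertices incident with two edges of $A_t$.
\item Let $W_t$ consist of $\{x\}\cup I_t$ and all components of $G-V(F)$ with a neighbor in $\{x\}\cup I_t$.
\item Let $T_t$ be the set of vertices of $F-x$ with a neighbor in $W_t$.
\end{itemize}
These sets increase with $t$.
Real subscripts are rounded down, and we write $A_t(x)$, $T_t(x)$, and so on when the end needs to be specified.
A vertex $h$ in some $T_t$ is a \emph{tail}, and the least such $t$ is its \emph{level} $t_x(h)$.
Note that no edge at $x$ is ever absorbed, and that
\begin{equation}\label{eq:side}
\text{each $w\in I_r$ has on either side a tail $b$ with $E(F_{[w,b]})\subseteq A_r$ and $t_x(b)+d(w,b)\le r$.}
\end{equation}

The next lemma says that a tail of level $r$ may be treated as a neighbor of $x$ at a cost of $r$ vertices.

\begin{lemma}\label{lem:hop}
Let $h$ be a tail of level $r$.
Let $F'$ be a linear forest or a cycle in the complete graph on $V(G)$ that contains the edges in $A_r\cup\{hx\}$ and avoids $W_r\setminus V(F)$.
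Then there is a graph $F^*$, which is a linear forest with $\comp(F')$ components or a cycle accordingly, such that $|F^*|\ge|F'|-r$ and $V(F^*)\subseteq V(F')\cup W_r$.
Moreover, $F^*$ contains every edge of $F'$ outside $A_r\cup\{hx\}$, and all its other edges belong to $G$.
\end{lemma}

\begin{proof}
We use induction on $r$.
Since $hx\in E(F')$, the vertex $h$ is incident with at most one edge of $A_r$.
It is in fact incident with none, as an end of an arc absorbed by time $r$ has level less than $r$.
There is a path $R$ of $G$ from $h$ to some $w\in\{x\}\cup I_r$ whose internal vertices lie in $W_r\setminus V(F)$.
None of these lies in $W_{r-1}$, because $h\notin T_{r-1}$.
If $w=x$, replace $hx$ by $R$ and we are done.

Otherwise both edges of $F$ at $w$ are in $F'$, and we choose one of the two directions from $w$.
If $w$ is in the component of $h$ in $F'-hx$, choose the direction toward $h$.
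If not, and $w$ is in the component of $x$, choose the direction away from $x$.
In the remaining case choose either.
Among the tails $b$ in this direction with $E(F_{[w,b]})\subseteq A_r$, take one minimizing $t_x(b)+d(w,b)$, and let $\rho=t_x(b)$.
By~\eqref{eq:side}, $\rho+d(w,b)\le r$.

No edge of $F_{[w,b]}$ lies in $A_\rho$.
Otherwise such an edge lies on an arc absorbed by time $\rho$, say of length $s$.
The end $b'$ of this arc in the chosen direction satisfies $t_x(b')\le\rho-s$ and $d(w,b')<d(w,b)+s$, contrary to the choice of $b$.

Now delete from $F'$ the edge $hx$ and the edges and internal vertices of $F_{[w,b]}$, and add $R$ and the edge $bx$.
By the choice of direction, the result is again a cycle, or again a linear forest with the same number of components.
It has at least $|F'|-(r-\rho)$ vertices, contains $A_\rho$, and avoids $W_\rho\setminus V(F)$.
Apply the induction hypothesis to $b$.
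\end{proof}

Next we run the process from two ends $x$ and $x'$.
We assume that they lie in different components of $F$, or that $F$ is a path on at least three vertices with ends $x$ and $x'$.
Let $h$ be a tail of $x$ and let $h'\ne h$ be a tail of $x'$ in the same component.
The pair $(h,h')$ is \emph{admissible} if $d(x,h')<d(x,h)$ when this component contains $x$, and $d(x',h)<d(x',h')$ when it contains $x'$.
Thus on each component, at least one of the two possible orders of $h$ and $h'$ is admissible.
The \emph{cost} of the pair is $t_x(h)+t_{x'}(h')+d(h,h')$.
We record that
\begin{equation}\label{eq:overlap}
\text{if $A_r(x)\cap A_{r'}(x')\ne\emptyset$, then $T_r(x)\times T_{r'}(x')$ has an admissible pair of cost less than $r+r'$.}
\end{equation}
Indeed, let $F_{[a,b]}$ and $F_{[a',b']}$ be absorbed arcs with a common edge, written in the same direction.
Then $(a,b')$ and $(b,a')$ have opposite orders, and both cost less than $r+r'$.

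\begin{lemma}\label{lem:meet}
Let $\tau\ge0$ and $\nu\ge\tau+1$.
Suppose that $x'\in T_\tau(x)$, or $x\in T_\tau(x')$, or $T_\tau(x)\times T_\tau(x')$ contains an admissible pair of cost at most $\nu$.
Then $G$ contains a linear forest $F^*$ with $\comp(F)-1$ components, or a cycle $F^*$ if $F$ is a path, such that $\omega(F^*)\ge\omega(F)-\nu$.
Moreover, $V(F^*)\subseteq V(F)\cup W_\tau(x)\cup W_\tau(x')$, and the edges of $F$ missing from $F^*$ are covered by $A_\tau(x)$, $A_\tau(x')$, and one arc of length at most $\nu$.
\end{lemma}

\begin{proof}
In the first two cases, apply Lemma~\ref{lem:hop} to $F+xx'$.
Assume that neither holds.
Take an admissible pair $(h,h')\in T_\tau(x)\times T_\tau(x')$ of minimum cost, and let $r=t_x(h)$ and $r'=t_{x'}(h')$.

By~\eqref{eq:overlap}, $A_r(x)$ and $A_{r'}(x')$ are disjoint.
Suppose that an arc $F_{[a,b]}$ absorbed from $x$ by time $r$ shares an edge with $F_{[h,h']}$, the two being written in the same direction.
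Then $(a,h')$ is admissible and cheaper, a contradiction.
So $F_{[h,h']}$ has no edge in $A_r(x)$, and likewise none in $A_{r'}(x')$.

Suppose that a component of $G-V(F)$ lies in both $W_r(x)$ and $W_{r'}(x')$.
It has a neighbor $w\in\{x'\}\cup I_{r'}(x')$, and then $w\in T_r(x)$, so $w\ne x'$.
By~\eqref{eq:side} there is an admissible pair $(w,b)$ of cost at most $r+r'$, again a contradiction.

Delete the edges and internal vertices of $F_{[h,h']}$ from $F$, and add $hx$ and $h'x'$.
By admissibility, the result is a linear forest with $\comp(F)-1$ components, or a cycle if $F$ is a path.
Its weight is $\omega(F)-d(h,h')$.
The disjointness just proved lets us apply Lemma~\ref{lem:hop} first to $hx$ and then to $h'x'$.
\end{proof}

Connectivity enters through the last lemma of this section.
A set of vertices of $F$ is \emph{$\tau$-sparse} if no subpath of length at most $\tau$ contains three of them.
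Such a set has at most $2(|P|/\tau+1)$ vertices on any subpath $P$ of $F$.

\begin{lemma}\label{lem:grow}
Let $G$ be $k$-connected, let $\tau>0$, and let $\Lambda\ge1+\ln\lceil\tau\rceil$.
If some vertex of $G$ lies outside $W_\tau\cup T_\tau$, then $T_\tau$ has a $\tau$-sparse subset of size at least
\[ k-2\comp(F)-2\Lambda|A_{2\tau}|/\tau. \]
\end{lemma}

\begin{proof}
For an integer $t$ with $0\le t<\tau$, call an arc \emph{open at time $t$} if it joins two consecutive vertices of $T_t$, has length at most $\tau$, and has no edge in $A_t$.
An open arc of length $s$ is absorbed by time $t+s\le2\tau$.
Charge $1/s$ to each of its edges.
An edge that first belongs to $A_\theta$ receives at most $1/(\theta-t)$ at each time $t<\theta$ and nothing later, so it receives at most $\Lambda$ in total.
Hence at some time $t$ there are at most $\Lambda|A_{2\tau}|/\tau$ open arcs.

The set $T_t\setminus I_t$ separates $W_t$ from the vertices outside $W_t\cup T_t$, so it has size at least $k$.
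Remove from it the ends of the open arcs, and the first and last vertex of $T_t$ on each component of $F$.
Each remaining vertex is incident with an edge of $F$ outside $A_t$.
The arc from that vertex along this edge to the next vertex of $T_t$ has no edge in $A_t$, and so is longer than $\tau$.
Hence the remaining set is $\tau$-sparse.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $k$ is large, $G$ is $k$-connected, and $c\le2^{k^{1/5}}$.
Let $S=V(C)\cap V(D)$ and $m=|S|$, and suppose that $m<k$.
Then $C$ is not a Hamilton cycle, so $c\ge2k$.
Put
\[ \lambda=c/k\ge2,\qquad \Lambda=1+\ln c\le k^{1/5},\qquad J=\lceil k^{7/10}\rceil. \]
All implied constants are absolute.
The following lemma is the key step.

\begin{lemma}\label{lem:forest}
For $1\le j\le J$, every linear forest in $G$ with at most $j$ components has weight at most $c+(j+O(k^{9/20}))\lambda$.
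\end{lemma}

\begin{proof}
Let $g(j)$ be the largest such weight, and let $g(0)=c$.
Fix $j$, and put $N=g(j)$ and $\mu=g(j)-g(j-1)$.
We show that
\begin{equation}\label{eq:step}
\frac{\mu}{N}\le\frac1k\left(1+O\left(\sqrt{\frac\Lambda j}+\frac\Lambda j+\frac jk\right)\right).
\end{equation}
We may assume that $\mu\ge N/k\ge2$.
Then a linear forest $F$ attaining $g(j)$ has exactly $j$ components $P_1,\dots,P_j$.
By Lemma~\ref{lem:three}, each has length at most $3c$, so $\mu\le4c$.
Let $\delta=\min\{1/10,\sqrt{\Lambda/j}\}$ and $\tau=\delta\mu\le c$, and choose an end $x_i$ of each $P_i$.

Since $2\tau+1<\mu$, Lemma~\ref{lem:meet} shows that $x_{i'}\notin T_{2\tau}(x_i)$ for $i'\ne i$.
If $j=1$, it shows that the other end of $P_1$ is not in $T_{2\tau}(x_1)$.
It also shows that, for $i\ne i'$, every admissible pair in $T_{2\tau}(x_i)\times T_{2\tau}(x_{i'})$ costs at least $\mu$.
By~\eqref{eq:overlap}, the sets $A_{2\tau}(x_i)$ are therefore pairwise disjoint.

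Apply Lemma~\ref{lem:grow} to each $x_i$, and let $U_i$ be the resulting $\tau$-sparse set with the vertices of $P_i$ removed.
Then
\[ \sum_{i=1}^j|U_i|\ge j(k-2j)-2\Lambda N/\tau-2(N/\tau+j). \]
If $i\ne i'$, then distinct vertices $h\in U_i$ and $h'\in U_{i'}$ in the same component form an admissible pair, so $d(h,h')\ge\mu-2\tau>\tau$.
Consequently $\bigcup_iU_i$ is $\tau$-sparse, and at most $N/(\mu-2\tau)+j$ vertices belong to more than one $U_i$.
Hence
\[ \sum_{i=1}^j|U_i|\le j\left(\frac N{\mu-2\tau}+j\right)+2(N/\tau+j). \]
Comparing the two bounds and dividing by $j$ gives
\begin{equation}\label{eq:count}
k-3j-4\le\frac N\mu\left(\frac1{1-2\delta}+\frac{6\Lambda}{\delta j}\right),
\end{equation}
which implies~\eqref{eq:step}.

Finally, $\ln(g(j)/g(j-1))=-\ln(1-\mu/N)\le\mu/N+O(\Lambda^2/k^2)$.
Summing gives
\[ \ln\frac{g(j)}c\le\frac{j+O\big(\sqrt{\Lambda j}+\Lambda\ln k+j^2/k+j\Lambda^2/k\big)}k=\frac{j+O(k^{9/20})}k. \]
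Since $j^2/k=O(k^{2/5})$, the lemma follows.
\end{proof}

The set $S$ divides each of $C$ and $D$ into $m$ paths, which we call \emph{gaps}.
The interior of a gap, possibly empty, is a \emph{segment}.
We apply the same adjectives to a gap and to its segment.

\begin{claim}\label{cl:lengths}
We have $m=k-O(k^{3/4})$, and $\sum_e|\ell(e)-\lambda|=O(k^{3/4})\lambda$, where $e$ ranges over all gaps.
\end{claim}

\begin{proof}
Take $j\le J$ gaps of $D$, each longer than $\lambda$.
Open $C$ at an end of the first gap, attach the segment of that gap there, and add the other segments as separate components.
The weight of this linear forest is $c$ plus the total length of the $j$ gaps.
By Lemma~\ref{lem:forest}, the sum of $\ell(e)-\lambda$ over these gaps is $O(k^{9/20})\lambda$.
Splitting the gaps of $D$ longer than $\lambda$ into $O(k/J)$ groups of size at most $J$, we see that their total excess over $\lambda$ is $O(k^{3/4})\lambda$.
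The sum of $\ell(e)-\lambda$ over all gaps of $D$ is $(k-m)\lambda>0$.
The claim follows, since the same holds for $C$.
\end{proof}

Fix $\eta=10^{-4}$.
A gap $e$ is \emph{normal} if $|\ell(e)-\lambda|\le\eta\lambda$.
It is \emph{good} if it is normal and so is every gap of the other cycle that shares an end with it.
By Claim~\ref{cl:lengths}, all but $O(k^{3/4})$ gaps are good.
Note that a normal segment is nonempty, and that each of its vertices starts a subpath of the segment with at least $(1-\eta)\lambda/2$ vertices.

We next remove the error term of Lemma~\ref{lem:forest} for forests close to $C$.
Put $\nu=(1+3\eta)\lambda$.

\begin{claim}\label{cl:close}
Let $F$ be a linear forest with at most three components that contains all but at most two gaps of $C$ and meets at most seven segments of $D$.
Then $\omega(F)\le c+\nu\comp(F)$.
The same holds with $C$ and $D$ interchanged.
\end{claim}

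\begin{proof}
Let $\Phi(F)=\omega(F)-\nu\comp(F)$, and suppose that $\Phi(F)>c$.
We modify $F$ repeatedly without decreasing $\Phi$.
We maintain a family $\mathcal G$ of good gaps of $C$ that are contained in $F$.
Call the segments of these gaps \emph{protected}.
Call a segment of $D$ \emph{reserved} if its gap shares an end with a member of $\mathcal G$.
We require that $F$ avoids all reserved segments.
Initially $\mathcal G$ can be chosen to omit only $O(k^{3/4})$ gaps of $C$, and each step will remove $O(1)$ gaps from it.

Let $\tau=\eta\lambda$, and let $F^+$ be $F$ with the reserved segments added as separate components.
Run the hopping process in $F^+$ from each end of $F$.

\smallskip\noindent\emph{Extension step.}
Suppose that some end $x$ of $F$ has a tail of level at most $2\tau$ in a protected or reserved segment.
Take such a tail $h$ of least level $r$.
The arcs absorbed by time $r$ have length at most $2\tau$ and ends of level less than $r$.
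So they have no edge in a reserved segment or in a member of $\mathcal G$.
Let $R$ be a longest subpath of the segment of $h$ that starts at $h$.

If $h$ is in a reserved segment, let $F'=F+R+hx$.
If $h$ is in the segment of a gap $e\in\mathcal G$, delete the edges and internal vertices of $e$ from $F$, attach two distinct reserved segments at the two ends of $e$, and add $R$ and $hx$ to obtain $F'$.
In this case the number of components increases by one, and the weight increases by at least $2(1-\eta)\lambda-(1+\eta)\lambda/2$.

In both cases, Lemma~\ref{lem:hop} turns $F'$ into a linear forest of $G$, and $\Phi$ increases by at least $\lambda/3$.
Remove from $\mathcal G$ the gaps that share an end with the gap of a reserved segment just used; these include $e$ in the second case.

\smallskip\noindent\emph{Merging step.}
Suppose that no extension step applies.
Then up to time $2\tau$, the process from any end $x$ of $F$ is the same in $F$ as in $F^+$.
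It does not reach any reserved segment, and it absorbs no edge of a member of $\mathcal G$.

We check below that $\comp(F)=O(k^{9/20})$ and that $\mathcal G$ omits $O(k^{3/4})$ gaps at all times.
By Lemma~\ref{lem:forest} and Claim~\ref{cl:lengths}, only $O(k^{3/4})\lambda$ edges of $F$ then lie outside the members of $\mathcal G$.
So Lemma~\ref{lem:grow} gives a $\tau$-sparse set $U\subseteq T_\tau(x)$ of size $k-O(\Lambda k^{3/4})=k-o(k)$.

Delete $S$ and the protected segments from $F$.
What remains has $O(k^{3/4})\lambda$ vertices.
It has $O(k^{3/4})$ components, since each of them is a component of $F$ or is adjacent in $F$ to a vertex of $S$ that is not in two members of $\mathcal G$.
Hence $|U\setminus S|=O(k^{3/4})$.
As $m<k$, all but $o(k)$ vertices of $S$ lie in $T_\tau(x)$.

Choose ends $x$ and $x'$ in different components of $F$, or the two ends of $F$ if it is a path.
Some member of $\mathcal G$ has both its ends in $T_\tau(x)\cap T_\tau(x')$.
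In one of the two orders, these form an admissible pair of cost at most $2\tau+(1+\eta)\lambda=\nu$.
Apply Lemma~\ref{lem:meet}.
If $F$ is a path, we obtain a cycle of length at least $\Phi(F)>c$, a contradiction.
Otherwise the number of components drops by one and $\Phi$ does not decrease.
The new forest avoids the reserved segments and contains all but at most three members of $\mathcal G$, which we remove from $\mathcal G$.

\smallskip
The number of components is always at most three more than the number of extension steps so far.
While it is at most $J$, Lemma~\ref{lem:forest} gives $\Phi\le c+O(k^{9/20})\lambda$.
So there are $O(k^{9/20})$ extension steps, the number of components never reaches $J$, and there are $O(k^{9/20})$ merging steps.
This justifies the bounds used above.
It also shows that the procedure stops, which it can only do with a contradiction.
\end{proof}

\begin{claim}\label{cl:path}
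Let $Q$ be a path in $G-S$.
Then $|Q|+1\le(1+15\eta)\lambda$ in each of the following cases, and likewise with $C$ and $D$ interchanged.
\begin{enumerate}[\rm(i)]
\item $Q$ meets one good segment of $D$ and at most one other segment.
\item $Q$ meets two good segments of $D$ whose gaps have no common end, and at most one other segment, which is not normal.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $Q$ meets a segment of $C$.
Delete from $D$ the $r\in\{1,2\}$ segments met by $Q$.
At the $2r$ ends so created, attach distinct normal segments of $C$ not met by $Q$.
This is possible in (i) because each end offers two normal segments.
In (ii), take at each end the segment that follows it on $C$.
If $Q$ meets no segment of $C$, put $r=1$, delete from $C$ a good segment whose gap shares no end with the gap of a segment met by $Q$, and attach two normal segments of $D$ in the same way.

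We obtain a linear forest disjoint from $Q$, with $r$ components and weight at least $c+r(1-3\eta)\lambda$.
Add $Q$ as a further component.
Claim~\ref{cl:close} gives $|Q|+1\le(r+1)\nu-r(1-3\eta)\lambda\le(1+15\eta)\lambda$.
\end{proof}

Since $m<k$, the graph $G-S$ is connected.
A vertex $v$ of a segment $f$ \emph{leads to} another segment $\sigma$ if some path from $v$ to $\sigma$ has no internal vertex in $C\cup D$.
Such a vertex is an \emph{exit} of $f$, and every nonempty segment has one.
Let $X_f$ be the subgraph induced by $f$ and the components of $G-V(C\cup D)$ whose neighbors all lie in $V(f)\cup S$.
The graphs $X_f$ are pairwise disjoint, and they contain no internal vertex of a path leading from one segment to another.
Every edge of $G-S$ that leaves $X_f$ starts at an exit of $f$.

Let $\gamma=1/200$.
Call $f$ \emph{deep} if some path in $X_f$ that starts at an exit has at least $(\frac12+\gamma)\lambda-\frac12$ vertices.

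\begin{claim}\label{cl:deep}
Only $O(k^{3/4})$ good segments are deep.
\end{claim}

\begin{proof}
For each deep good segment $f$ of $D$, fix such a path and a segment $\sigma(f)$ to which its first vertex leads.
If $\sigma(f)$ is normal, we can extend the path into $\sigma(f)$ to get a path $Q$ with $|Q|+1>(1+\gamma-\eta/2)\lambda$, contrary to Claim~\ref{cl:path}(i).
So $\sigma(f)$ is one of the $O(k^{3/4})$ segments that are not normal.
If four segments $f$ have the same $\sigma(f)$, then two of them have gaps without a common end.
Joining their paths through $\sigma(f)$ gives a path with at least $(1+2\gamma)\lambda$ vertices, contrary to Claim~\ref{cl:path}(ii).
The same argument applies to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Here $\lambda\le k/100$, and we derive a contradiction from $m<k$.
Call a segment \emph{ordinary} if it is good and not deep; all but $o(k)$ segments are ordinary.
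For an ordinary segment $f$, let $Q_f$ be any longest path in $X_f$.
By Claim~\ref{cl:path}(i), $|Q_f|\le k/50$.
Since $\lambda\ge2$,
\[ |Q_f|\ge|f|\ge(1-\eta)\lambda-1\ge(\tfrac12+\gamma)\lambda-\tfrac12, \]
so neither end of $Q_f$ is an exit.
The neighbors of each end therefore lie in $V(Q_f)\cup S$.
As $G$ has minimum degree at least $k>m$, each end is adjacent to all but at most $k/50$ vertices of $S$.

Say that a path \emph{fits} a gap if both its ends are adjacent to both ends of the gap.
Then $Q_f$ fits all but at most $0.08k$ gaps of each cycle.
If it fits a gap of the cycle not containing $f$, then the segment of that gap has at least $|Q_f|$ vertices, because the cycle is longest.

Let $q$ be the maximum of $|Q_f|$ over all ordinary segments, attained, say, by a segment of $D$.
Call a segment $f$ \emph{full} if it is ordinary and $|f|=q$; in that case we may take $Q_f=f$.
All but $0.08k$ segments of $C$ have at least $q$ vertices, so all but $0.09k$ of them are full.
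Using one full segment of $C$, we get the same conclusion for $D$.

Call a full segment \emph{perfect} if at least four full segments of the other cycle fit its gap.
Each cycle has at least $0.9k$ full segments.
By double counting, at most $0.09k$ gaps of each cycle are fitted by fewer than four full segments of the other.
So each cycle has at least $0.8k$ perfect segments and at most $0.18k$ others.

For each perfect segment of $D$, choose a segment to which it leads.
Either one of the chosen segments is perfect, or two perfect segments lead to the same imperfect segment $\sigma$.
In both cases two perfect segments are joined by a path in $G-S$ that meets no further segment except possibly $\sigma$.
Extend this path at both ends to the farther end of the respective segment.
We get a path $Q$ with $|Q|\ge2\cdot\frac{q+1}2=q+1$.
Its ends are ends of full segments, so $Q$ fits all but $0.08k$ gaps of each cycle.

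Let $Y\in\{C,D\}$ be a cycle that does not contain $\sigma$, or either cycle if there is no $\sigma$.
At most two segments of $Y$ are met by $Q$, and they are perfect.
Replace them by distinct full segments of the other cycle that fit their gaps and avoid $Q$.
This is possible because $Q$ meets at most two full segments in addition to $\sigma$, and meets at most one segment of the other cycle whenever it meets a segment of $Y$.
Now replace a further full segment of $Y$, whose gap $Q$ fits, by $Q$.
The resulting cycle is longer than $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $m\le k-5$, so that $G-S$ is $5$-connected.
By part (a), $\lambda>k/100$.
By Claim~\ref{cl:deep}, there is a good segment $P$ that is not deep.
Let $x$ and $y$ be its ends, and let $o$ be its exit closest to $x$.
Put $a=\ell(P_{[x,o]})$, $b=\ell(P_{[o,y]})$, and $\zeta=\lambda/100$.
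We have $a,b<(\frac12+\gamma)\lambda$ and $a+b\ge(1-\eta)\lambda-2$.
Hence $a,b>\lambda/2-\zeta$, while every path in $X_P$ starting at $o$ has length less than $\beta=\lambda/2+\zeta$.

Apply the Fan Lemma in $G-S$ to get five paths from $x$ to $P_{[o,y]}$.
They lie in $X_P$, because all exits of $P$ are on $P_{[o,y]}$.
Let them end at $p_1,\dots,p_5$, at distances $0\le u_1<\dots<u_5$ from $o$ along $P$.
Let $R_i$ be the final part of the $i$th path, starting from its last vertex $q_i$ on $P_{[x,o]}-o$, and let $v_i=\ell(P_{[q_i,o]})$.

For $i\ge2$, consider three paths starting at $o$.
The first follows $P$ to $q_i$, follows $R_i$, and returns along $P$, stopping just before $o$.
The second follows $P$ to $q_i$, follows $R_i$, and continues to $y$.
The third follows $P$ to $p_i$, follows $R_i$, and continues to $x$.
They show that $u_i+v_i$, $v_i+b-u_i$, and $u_i+a-v_i$ are all less than $\beta$.
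Therefore
\begin{equation}\label{eq:uv}
v_3<u_3+2\zeta\qquad\text{and}\qquad 2u_5<\lambda/2+3\zeta.
\end{equation}

Let $i\in\{1,3\}$.
To $X_P-V(P_{[o,y]})$, add the vertices $p_i,p_{i+1},p_{i+2}$ together with the last edges of their fan paths, and add a new vertex $z$ adjacent to these three vertices.
This graph has three internally disjoint $(x,z)$-paths.
Apply Lemma~\ref{lem:three} to the path $P_{[x,q_3]}+R_3+p_3z$, and delete $z$ from the three cycles.
We obtain one path between each two of $p_i,p_{i+1},p_{i+2}$, and their total length is at least $a-v_3-4$.
They are internally disjoint from $P_{[o,y]}$, since the added vertices $p_j$ have degree two.

Substituting each of these paths into $P_{[o,y]}$ gives three paths starting at $o$, so
\[ 3b-2(u_{i+2}-u_i)+a-v_3-4<3\beta. \]
By~\eqref{eq:uv} and $\zeta\ge4$, this yields $2(u_{i+2}-u_i)>\lambda/2-u_3-10\zeta$.
For $i=3$, using~\eqref{eq:uv} again, we get $u_3<13\zeta$.
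For $i=1$, we get $3u_3>\lambda/2-10\zeta$.
Hence $49\zeta>\lambda/2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

As in~\cite{MNZ}, we treat large circumference by finding a long cycle that avoids $C$.
The second claim below is a standard observation; see~\cite{CFG}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $C$ and $D$ be longest cycles, and define $c$, $\lambda$, $S$, $m$, and segments as before.
Suppose that $m<k/9$.
By Theorem~\ref{thm:main}(b), $c>10k^2$, so $\lambda>10k$.

\begin{claim}\label{cl:outside}
Every cycle $K$ in $G-V(C)$ has length at most $2\lambda$.
\end{claim}

\begin{proof}
We may assume that $|K|\ge k$, so there are $k$ disjoint paths between $K$ and $C$.
Any two of their ends on $C$ are joined through $K$ by a path of length at least $|K|/2$.
Since $C$ is longest, consecutive ends are at least this far apart on $C$.
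Hence $c\ge k|K|/2$.
\end{proof}

Let $e$ be a segment of $C$ and $f$ a segment of $D$.
An \emph{$(e,f)$-link} is a path from $e$ to $f$ with no internal vertex in $C\cup D$.

\begin{claim}\label{cl:link}
At most one vertex is needed to meet all $(e,f)$-links.
\end{claim}

\begin{proof}
Otherwise there are two disjoint links, by Menger's Theorem.
Exchange the subpaths of $e$ and $f$ between their ends, using both links in both cycles.
This gives two cycles of total length greater than $2c$, a contradiction.
\end{proof}

We construct a set $Z\subseteq V(G)\setminus V(C)$, starting with $Z=\emptyset$.
A \emph{piece} is a component of $D-S-Z$; there are at most $m+|Z|$ of them.
A component of $G-V(C)-Z$ is \emph{big} if it contains at least $k$ vertices of $D$.

Suppose that some piece has more than $6\lambda+6k$ vertices.
Let $X$ be the component of $G-V(C)-Z$ containing it, and let $A$ and $B$ be its first and last $3k$ vertices.
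If $X$ has three disjoint paths between $A$ and $B$, then contracting $A$ and $B$ and applying Lemma~\ref{lem:three} yields a cycle in $X$ longer than $2\lambda$, contrary to Claim~\ref{cl:outside}.
So at most two vertices separate $A$ from $B$ in $X$, and we add them to $Z$.
Each of $A$ and $B$ retains a subpath with $k$ vertices, so $X$ is replaced by at least two big components.
Repeat this step as long as possible.

Suppose that $s\ge1$ steps have been made and that $2s\le m$.
Let $X$ be a big component that meets exactly $a$ segments of $D$.
Let $Z'$ consist of $S$, $Z$, and the vertices given by Claim~\ref{cl:link} for all pairs $(e,f)$ such that $f$ meets $X$.
Then $|Z'|\le(a+2)m$.
A path from $V(X)\cap V(D)$ to $C$ that avoids $S\cup Z$ contains a link for one of these pairs, so it meets $Z'$.
Both $V(X)\cap V(D)$ and $V(C)$ have at least $k$ vertices.
Hence $|Z'|\ge k>9m$, and $a\ge8$.

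Thus each of the at least $s+1$ big components contains at least eight pieces.
So $8(s+1)\le m+2s$, that is, $6s\le m-8$.
In particular $2(s+1)\le m$.
Since $m\ge2$, it follows by induction that $|Z|\le m/3$ throughout.
When the construction stops, every piece has at most $6\lambda+6k$ vertices, and therefore
\[ c=|D|\le\frac{4m}3(6\lambda+6k+1)<\frac{4k}{27}(6\lambda+7k)=\frac{8c}9+\frac{28k^2}{27}<c, \]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Conjectures~\ref{conj:H} and~\ref{conj:S} remain open in general, and we have not tried to estimate how large $k$ must be in our results.
Two separate obstacles remain.

The first is the factor $\Lambda$ in Lemma~\ref{lem:grow}, which is the reason for the hypothesis in Theorem~\ref{thm:main}(b).
It is tied to the problem of Bondy and Locke~\cite{BL,Locke} on the relative lengths of longest paths and cycles.
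The case $j=1$ of~\eqref{eq:count} needs no upper bound on $c$.
It shows that, for large $k$, every path of a $k$-connected graph with circumference $c$ has length at most $c\,(1+O(k^{-1}\log c))$.
A version of Lemma~\ref{lem:grow} without the logarithm would remove it from this bound as well, and would give Theorem~\ref{thm:main}(b) for all $c$.

The second obstacle is the last four vertices.
The proof of Theorem~\ref{thm:main}(a) moves segments between gaps without any loss, and this relies on the segments being much shorter than the minimum degree.
It would be interesting to know whether the conjectures hold for $n\le k^3$.

\begin{thebibliography}{99}

\bibitem{BL}
J.~A. Bondy and S.~C. Locke.
\newblock Relative lengths of paths and cycles in 3-connected graphs.
\newblock {\em Discrete Math.}, 33:111--122, 1981.

\bibitem{BM}
J.~A. Bondy and U.~S.~R. Murty.
\newblock {\em Graph Theory}.
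\newblock Springer, New York, 2008.

\bibitem{Chen}
D.~M. Chen.
\newblock An improved bound for Smith's longest cycles conjecture via a forbidden subdivision.
\newblock arXiv:2608.30353, 2026.

\bibitem{CFG}
G.~Chen, R.~J. Faudree, and R.~J. Gould.
\newblock Intersections of longest cycles in $k$-connected graphs.
\newblock {\em J. Combin. Theory Ser. B}, 72:143--149, 1998.

\bibitem{CCP}
E.-K. Cho, I.~Choi, and B.~Park.
\newblock Improvements on Hippchen's conjecture.
\newblock {\em Discrete Math.}, 345:113029, 2022.

\bibitem{GLSTY}
C.~Groenland, S.~Longbrake, R.~Steiner, J.~Turcotte, and L.~Yepremyan.
\newblock Longest cycles in vertex-transitive and highly connected graphs.
\newblock {\em Bull. Lond. Math. Soc.}, 57:2975--2990, 2025.

\bibitem{Grotschel}
M.~Gr\"otschel.
\newblock On intersections of longest cycles.
\newblock In {\em Graph Theory and Combinatorics}, pages 171--189. Academic Press, London, 1984.

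\bibitem{G20}
J.~Guti\'errez.
\newblock On the intersection of two longest paths in $k$-connected graphs.
\newblock {\em Pro Mathematica}, 31(62):11--23, 2021.

\bibitem{G26}
J.~Guti\'errez.
\newblock An improved bound for the intersection of two longest cycles in $k$-connected graphs.
\newblock arXiv:2611.07145, 2026.

\bibitem{GV}
J.~Guti\'errez and C.~Valqui.
\newblock On two conjectures about the intersection of longest paths and cycles.
\newblock {\em Discrete Math.}, 347:114148, 2024.

\bibitem{Hippchen}
T.~Hippchen.
\newblock Intersections of longest paths and cycles.
\newblock Master's thesis, Georgia State University, 2008.

\bibitem{Locke}
S.~C. Locke.
\newblock Relative lengths of paths and cycles in $k$-connected graphs.
\newblock {\em J. Combin. Theory Ser. B}, 32:206--222, 1982.

\bibitem{MNZ}
J.~Ma, B.~Ning, and Z.~Zhao.
\newblock Longest cycles intersect linearly in highly connected graphs.
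\newblock arXiv:2609.20724, 2026.

\bibitem{MZ}
J.~Ma and Z.~Zhao.
\newblock Intersections of longest cycles in vertex-transitive and highly connected graphs.
\newblock arXiv:2508.17438, 2025.

\bibitem{Posa}
L.~P\'osa.
\newblock Hamiltonian circuits in random graphs.
\newblock {\em Discrete Math.}, 14:359--364, 1976.

\bibitem{SZZ}
A.~Shabbir, C.~T. Zamfirescu, and T.~I. Zamfirescu.
\newblock Intersecting longest paths and longest cycles: a survey.
\newblock {\em Electron. J. Graph Theory Appl.}, 1:56--76, 2013.

\bibitem{ST}
I.~A. Stewart and B.~Thompson.
\newblock On the intersections of longest cycles in a graph.
\newblock {\em Experiment. Math.}, 4:41--48, 1995.

\bibitem{Woodall}
D.~R. Woodall.
\newblock The binding number of a graph and its Anderson number.
\newblock {\em J. Combin. Theory Ser. B}, 15:225--255, 1973.

\end{thebibliography}

\end{document}
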